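\documentclass[oneside,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gup}{\boldsymbol{\Upsilon}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}
\title[Rho-estimators at extremal points]{A short proof of the risk bound for rho-estimators at extremal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraud and Birg\'e (2016) proved that the squared Hellinger loss of a $\rho$-estimator is controlled by the squared distance from the true density to any extremal point of the model, plus a term of order $(d/n)\log^3(n/d)$, where $d$ is the degree of that point. We give a short proof of their theorem, including its exponential deviation bound. A bounded function is written as an average of its roundings to dilated dyadic grids, and the rounded functions are few enough for a union bound. The only result we import is Sauer's lemma. No concentration inequality, chaining or localization is needed. The proof gives explicit constants and lowers the power of the logarithm from three to two.
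\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the main theorem of \citet{BB16} on density estimation under shape constraints. One observes $n$ i.i.d.\ variables with an arbitrary density $s$ and computes a $\rho$-estimator $\widehat s$, in the sense of \citet{BBS17}, on a model $\overline S$. A point $\overline s$ of the model is called {\em extremal} with degree $d$ when, at each level, the level sets of the ratios $t/\overline s$, $t\in\overline S$, have VC dimension at most $d$. Step densities in the model of monotone densities are the basic example. Theorem~2 of \citet{BB16} states that, for a universal $C>0$ and all $\xi>0$, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-BB}
Ch^2(s,\widehat s)\le\inf_{\overline s}\left[h^2(s,\overline s)+\frac{d(\overline s)}{n}\log_+^3\left(\frac{n}{d(\overline s)}\right)\right]+\frac{\xi}{n}.
\end{equation}
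Here $h$ is the Hellinger distance, $\log_+x=\max\{\log x,1\}$, and the infimum is over the extremal points. This one inequality yields robustness, rates over large shape restricted models and almost parametric rates near their simplest elements.

The original proof rests on two substantial results from other papers. One is Theorem~1 of \citet{BBS17}, which uses Talagrand's concentration inequality to reduce the problem to the expected suprema of an empirical process over Hellinger balls. The other is the bound of \citet{Ba16} on such expectations for weak VC-major classes. The rate is then found by solving an inequality for the radius of the balls. The later theory of \citet{BB18} also goes through local expected suprema.

We replace all of this by one bound on an exponential moment, Proposition~\ref{prop-main} below, whose proof takes about a page. The idea is to round a function $f$ to the grid $\{\pm\theta2^{-k},\ 1\le k\le K\}$, with $K\approx\log_2(n/d)$. The result depends on only $2K$ level sets of $f$, so Sauer's lemma counts its possible values on a sample. For a single $\theta$ the rounding error is as large as $f$ itself, but it disappears, up to $2^{-K}$, when we average over $\theta\in[1,2]$. Since a supremum of exponentials is convex, this averaging is free. The count produces $d\log^2(n/d)$ and Markov's inequality produces the term $\xi/n$.

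Several of the ingredients have a history. Integration over level sets is the basis of \citet{Ba16}, and \citet{GK06} discretize the values of VC-major classes in order to bound their entropy. Unbiased rounding to powers of two is used for data compression by \citet{Ho19}; there the coordinates are rounded independently, while we need the same $\theta$ at all points. Lemma~\ref{lem-sym} is the double sample argument of \citet{VC71} with a negative quadratic term, as in the work on offset Rademacher processes of \citet{LRS15} and \citet{KRV22}. \citet{Po26} also avoids concentration and entropy by symmetrizing an exponential moment, for VC-subgraph classes and with deviations normalized by the mean. Lemma~\ref{lem-mom} and the way we use the antisymmetry of the test statistic come from \citet{Ba11} and \citet{BBS17}; we include their short proofs. Our contribution is the use of averaged roundings to obtain Proposition~\ref{prop-main}, and the resulting proof of~\eqref{eq-BB}.

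The closest later result appears to be that of \citet{Sa21}, who studies $\rho$-estimation under shape constraints in three statistical settings. As we recall it (we have not checked the exact statement), he obtains a squared logarithm when the level sets are unions of intervals, with an extra logarithmic factor in the deviation term. We therefore claim no priority for the exponent two in that setting. \citet{CL26} give a simple Hellinger analysis of a different, minimum-distance, estimator. Their bound depends on the VC dimension of the level sets of all ratios $t/t'$ in the model, which is infinite for monotone densities.

Section~\ref{sect-set} describes the estimator and Section~\ref{sect-main} states the theorem. Section~\ref{sect-appli} shows its effect on one example. All the steps of the proof are in Section~\ref{sect-proof}.

\section{The statistical setting}\label{sect-set}
By a density we mean a measurable function from $\X$ to $[0,+\infty)$ with integral one, where $(\X,\A,\mu)$ is a $\sigma$-finite measure space. The observations $X_1,\dots,X_n$, $n\ge3$, are i.i.d.\ with distribution $P=s\cdot\mu$ for some density $s$. The Hellinger distance $h\le1$ is given by
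\[
h^2(t,u)=\frac12\int\left(\sqrt t-\sqrt u\right)^2d\mu=1-\int\sqrt{tu}\,d\mu.
\]
A {\em model} is a set $\overline S$ of densities that has a countable subset $S$ which is dense for $h$. We fix any such $S$. It is not assumed that $s\in\overline S$.

\subsection{The estimator}
Let $\psi(u)=(u-1)/\sqrt{1+u^2}$ for $u\ge0$ and $\psi(+\infty)=1$. This is an increasing bijection from $[0,+\infty]$ onto $[-1,1]$. With the conventions $0/0=1$ and $a/0=+\infty$ for $a>0$, we associate to two densities $t,t'$ the function
\begin{equation}\label{eq-f}
f_{t,t'}=\psi\left(\sqrt{t'/t}\right)=\frac{\sqrt{t'}-\sqrt t}{\sqrt{t+t'}}\quad\mbox{on }\{t+t'>0\},\qquad f_{t,t'}=0\quad\mbox{elsewhere},
\end{equation}
and the statistic
\begin{equation}\label{eq-T}
\gT(t,t')=\frac n2\left[h^2\left(t,\frac{t+t'}2\right)-h^2\left(t',\frac{t+t'}2\right)\right]+\frac1{\sqrt2}\sum_{i=1}^nf_{t,t'}(X_i).
\end{equation}
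Note that $\gT(t,t')=-\gT(t',t)$. Set $\gup(t)=\sup_{t'\in S}\gT(t,t')$. A {\em $\rho$-estimator} on $\overline S$ is a measurable choice $\widehat s$ of a point in the Hellinger closure of
\begin{equation}\label{eq-set}
\left\{t\in S\ \Big|\ \gup(t)\le\inf_{t'\in S}\gup(t')+35.7\right\}.
\end{equation}

\subsection{Notations and Sauer's lemma}
For a bounded measurable function $f$ we write
\[
Pf=\int f\,dP\qquad\mbox{and}\qquad\nu(f)=\sum_{i=1}^n\left[f(X_i)-Pf\right].
\]
The {\em traces} of a class of sets on a finite set $A$ are the intersections of its members with $A$. The class has VC dimension at most $d$ if it has fewer than $2^{|A|}$ traces on each $A$ with $|A|>d$. We use the lemma of \citet{Sa72} in the following form: if $1\le d\le m$, such a class has at most $\sum_{j=0}^d\binom mj\le(em/d)^d$ traces on any set of at most $m$ points.

\section{The main result}\label{sect-main}
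The following notions are those of \citet{Ba16} and \citet{BB16}.
\begin{defi}
A class $\FF$ of functions from $\X$ to $[-\infty,+\infty]$ is weak VC-major with dimension at most $d$ if, for each fixed $u\in\R$, the class of sets $\{\{f>u\},\ f\in\FF\}$ has VC dimension at most $d$.
\end{defi}
\begin{defi}
A point $\overline s\in\overline S$ is extremal if $\{t/\overline s,\ t\in\overline S\}$ is weak VC-major with dimension at most $d$ for some integer $d\ge1$. The least such $d$ is its degree $d(\overline s)$.
\end{defi}
\begin{thm}\label{thm-main}
Assume that the set $\overline\Lambda$ of extremal points of the model $\overline S$ is not empty. For every density $s$, every $\rho$-estimator $\widehat s$ on $\overline S$ and every $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
h^2(s,\widehat s)\le\inf_{\overline s\in\overline\Lambda}\left[30h^2(s,\overline s)+34000\,\frac{d(\overline s)}n\log_+^2\left(\frac n{d(\overline s)}\right)\right]+2400\,\frac\xi n.
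\]
Moreover, with $C=1/36400$,
\[
C\,\E\left[h^2(s,\widehat s)\right]\le\inf_{\overline s\in\overline\Lambda}\left[h^2(s,\overline s)+\frac{d(\overline s)}n\log_+^2\left(\frac n{d(\overline s)}\right)\right].
\]
\end{thm}
Since $\log_+\ge1$, this contains both assertions of Theorem~2 of \citet{BB16}, namely~\eqref{eq-BB} and its version in expectation. Their proof enlarges $S$ so that it includes suitable extremal points. Ours applies to the given set $S$, which may contain none. We have not tried to optimize the constants. As they point out, a lower bound of \citet{BM98} for histograms shows that the exponent of the logarithm cannot be less than one, and we do not know whether one can be reached in general.

The probabilistic content of the theorem is the following inequality.
\begin{prop}\label{prop-main}
Let $\FF$ be a countable class of measurable functions with values in $[-1,1]$, which is weak VC-major with dimension at most $d$, $1\le d\le n$. For $0<\lambda\le1/10$,
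\[
\E\left[\sup_{f\in\FF}\exp\left(\lambda\nu(f)-8\lambda^2nPf^2\right)\right]\le\exp\left[14d\log_+^2(n/d)\right].
\]
\end{prop}
Each function is penalized here by its own second moment. This is why we never have to restrict the supremum to a ball.

\section{Application to monotone densities}\label{sect-appli}
The applications in \citet{BB16} combine their main theorem with bounds on degrees and with approximation results, so Theorem~\ref{thm-main} can be substituted in each of them. We give one example, which plays no part in Section~\ref{sect-proof}.

Let $\overline S$ consist of the Lebesgue densities on $\R$ that vanish on $(-\infty,a]$ and are non-increasing on $(a,+\infty)$, for some unspecified $a$. For $M\ge0$, let $\overline S(M)$ consist of those that also vanish on some $(b,+\infty)$ and satisfy $(b-a)\big(\sqrt{t(a+)}-\sqrt{t(b-)}\big)^2\le M$. \citet[Proposition~1 and proof of Theorem~1]{BB16} show that the elements of $\overline S$ with $D$ steps have degree at most $4(D+2)$, and that the squared distance from any point of $\overline S(M)$ to the set of these elements is at most $M/(2D)^2$. The triangle inequality and the choice $D=1+\lfloor(Mn/\log^2n)^{1/3}\rfloor$ give the following.
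\begin{cor}
For a universal $C>0$ and every density $s$, any $\rho$-estimator on $\overline S$ satisfies
\[
C\,\E\left[h^2(s,\widehat s)\right]\le\inf_{M\ge0}\left[\inf_{t\in\overline S(M)}h^2(s,t)+\frac{M^{1/3}(\log n)^{4/3}}{n^{2/3}}+\frac{(\log n)^2}n\right].
\]
\end{cor}
The exponents $4/3$ and $2$ of $\log n$ replace the exponents $2$ and $3$ of their Corollary~1.

\section{Proofs}\label{sect-proof}
\subsection{Preliminaries}
We need two facts about the statistic $\gT$.
\begin{lem}\label{lem-mom}
Let $t,t'$ be densities, $f=f_{t,t'}$ and $H=h^2(s,t)+h^2(s,t')$. Then
\[
\frac1n\E\left[\gT(t,t')\right]\le h^2(s,t)-h^2(s,t')+\frac H{\sqrt2}\qquad\mbox{and}\qquad Pf^2\le6H.
\]
\end{lem}
\begin{proof}
All integrals are with respect to $\mu$. Put $r=(t+t')/2$ and $\Delta=(\sqrt s-\sqrt r)^2$. By concavity of the square root, $\int\Delta=2h^2(s,r)\le H$. By~\eqref{eq-f}, $\sqrt{t'}-\sqrt t=f\sqrt{2r}$, so that $h^2(t,u)-h^2(t',u)=\sqrt2\int f\sqrt{ru}$ for every density $u$. Using this with $u=r$, then with $u=s$, and recalling that $|f|\le1$, we get
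\[
\frac1n\E\left[\gT(t,t')\right]=\frac1{\sqrt2}\int f\,(r+s)=\sqrt2\int f\sqrt{rs}+\frac1{\sqrt2}\int f\Delta\le h^2(s,t)-h^2(s,t')+\frac H{\sqrt2}.
\]
Since $s\le2r+2\Delta$ and $h^2(t,t')\le2H$,
\[
Pf^2\le\int2rf^2+2\int\Delta\le2h^2(t,t')+2H\le6H.\qedhere
\]
\end{proof}
The second fact is only needed when the extremal point lies outside $S$. Otherwise one takes $s'=\overline s$.
\begin{lem}\label{lem-dense}
Let $\overline s\in\overline S$. Almost surely, there is a point $s'\in S$, depending on the sample, such that $\gT(s',t)\le\gT(\overline s,t)+1$ for all $t\in S$.
\end{lem}
\begin{proof}
Choose $s_m\in S$ with $h(s_m,\overline s)\le2^{-m}$. The function $\sum_m(\sqrt{s_m}-\sqrt{\overline s})^2$ is integrable, hence almost surely $s_m(X_i)\to\overline s(X_i)$ for all $i$. On this event we show that $s'=s_m$ works for large $m$, by comparing $\gT(s_m,t)$ and $\gT(\overline s,t)$ term by term in~\eqref{eq-T}.

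We have $h\big((s_m+t)/2,(\overline s+t)/2\big)\le h(s_m,\overline s)$ and $h\le1$. By the triangle inequality the two brackets therefore differ by at most $6h(s_m,\overline s)$, whatever $t$. Now let $x=X_i$. If $\overline s(x)=0$, then~\eqref{eq-f} shows that $f_{s_m,t}(x)\le f_{\overline s,t}(x)$ for all $t$ and $m$. If $\overline s(x)>0$, then $f_{s_m,t}(x)\to f_{\overline s,t}(x)$ uniformly in $t$. Indeed, once $s_m(x)>0$, both values are $-1$ when $t(x)=0$. When $t(x)>0$, they are the values of the uniformly continuous function $y\mapsto\psi(e^{y/2})$ at two points whose distance $|\log(s_m(x)/\overline s(x))|$ does not depend on $t$ and tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
We first fix $\overline s\in\overline\Lambda$, write $d=d(\overline s)$ and $L=\log_+(n/d)$, and prove that
\begin{equation}\label{eq-fixed}
\P\left[nh^2(s,\widehat s)>30nh^2(s,\overline s)+34000\,dL^2+2400\,\xi\right]\le e^{-\xi}.
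\end{equation}
Since $h\le1$, we may assume that $d\le n$. The functions $f_t=f_{\overline s,t}$ are obtained from the ratios $t/\overline s$ through an increasing bijection from $[0,+\infty]$ onto $[-1,1]$. Hence $\{f_t,\ t\in S\}$ is weak VC-major with dimension at most $d$. Let
\[
Z=\sup_{t\in S}\left[\nu(f_t)-\frac n{30}Pf_t^2\right].
\]
Proposition~\ref{prop-main} with $\lambda=1/240$ reads $\E[e^{Z/240}]\le\exp(14dL^2)$, so by Markov's inequality
\begin{equation}\label{eq-Z}
\P\left[Z>240\left(14dL^2+\xi\right)\right]\le e^{-\xi}.
\end{equation}
Set $W=3nh^2(s,\overline s)+Z$. For all $t\in S$, the two bounds of Lemma~\ref{lem-mom} give
\begin{align*}
\sqrt2\,\gT(\overline s,t)&=\sqrt2\,\E\left[\gT(\overline s,t)\right]+\nu(f_t)\\
&\le n\left(\sqrt2+1+\tfrac15\right)h^2(s,\overline s)-n\left(\sqrt2-1-\tfrac15\right)h^2(s,t)+Z\\
&\le W-\frac n5h^2(s,t).
\end{align*}
With $s'\in S$ as in Lemma~\ref{lem-dense}, it follows that, almost surely,
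\[
\sqrt2\,\gT(s',t)\le W+\sqrt2-\frac n5h^2(s,t)\quad\mbox{for all }t\in S,
\]
and in particular that $\sqrt2\,\gup(s')\le W+\sqrt2$. If $t$ belongs to the set~\eqref{eq-set}, the antisymmetry of $\gT$ now yields
\[
\frac n5h^2(s,t)-W-\sqrt2\le\sqrt2\,\gT(t,s')\le\sqrt2\,\gup(t)\le\sqrt2\left[\gup(s')+35.7\right]\le W+36.7\sqrt2.
\]
Thus $nh^2(s,t)\le10W+267$. This inequality extends to the closure of~\eqref{eq-set}, so that
\[
nh^2(s,\widehat s)\le30nh^2(s,\overline s)+10Z+267\quad\mbox{almost surely}.
\]
Together with~\eqref{eq-Z} and $dL^2\ge1$, this proves~\eqref{eq-fixed}.

The threshold in~\eqref{eq-fixed} is not random. Along a sequence of points of $\overline\Lambda$ for which it decreases to its infimum, the events in~\eqref{eq-fixed} increase, and the first assertion follows in the limit. For the second one, integrate with respect to $\xi$ and absorb the term $2400/n$ by using $dL^2\ge1$ again.\qed

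\subsection{Proof of Proposition~\ref{prop-main}}
We begin with classes that take few values on a sample.
\begin{lem}\label{lem-sym}
Let $\GG$ be a countable class of measurable functions with values in $[-1/10,1/10]$. Assume that, for all $x_1,\dots,x_{2n}\in\X$, the vector $(g(x_1),\dots,g(x_{2n}))$ takes at most $N$ values as $g$ runs through $\GG$. Then
\[
\E\left[\sup_{g\in\GG}\exp\left(\nu(g)-4nPg^2\right)\right]\le N.
\]
\end{lem}
\begin{proof}
For $a,b\in[-1/10,1/10]$ and $\eps=\pm1$, let
\[
\phi_\eps(a,b)=\eps(a-b)(1+2a+2b)-2(a^2+b^2).
\]
Then $\phi_1(a,b)=a-b-4b^2$ and $\phi_{-1}(a,b)=\phi_1(b,a)$. Since $\cosh y\le e^{y^2/2}$, $(1+2a+2b)^2\le2$ and $(a-b)^2\le2(a^2+b^2)$,
\begin{equation}\label{eq-cosh}
\tfrac12\left[e^{\phi_1(a,b)}+e^{\phi_{-1}(a,b)}\right]\le\exp\left[(a-b)^2-2(a^2+b^2)\right]\le1.
\end{equation}
Let $(X_i')$ be an independent copy of the sample and $(\eps_i)$ be i.i.d.\ uniform signs, independent of both samples. Given $(X_i)$, the conditional expectation of $\sum_i\phi_1(g(X_i),g(X_i'))$ is $\nu(g)-4nPg^2$. By Jensen's inequality, the quantity to be bounded is therefore at most
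\[
\E\left[\sup_{g\in\GG}\prod_{i=1}^ne^{\phi_1(g(X_i),g(X_i'))}\right]=\E\left[\sup_{g\in\GG}\prod_{i=1}^ne^{\phi_{\eps_i}(g(X_i),g(X_i'))}\right],
\]
where the equality holds because exchanging $X_i$ and $X_i'$ whenever $\eps_i=-1$ preserves the joint distribution. Given both samples, the last supremum is at most a sum of $N$ products, and by~\eqref{eq-cosh} each product has expectation at most one with respect to the signs.
\end{proof}

We reduce the proposition to this lemma by rounding. Let $K=\lceil\log_2(n/d)\rceil$ and, for $\theta\in[1,2]$ and $y\in[-1,1]$, define
\[
q_\theta(y)=\sum_{k=1}^K2^{-k}\left(\ind\{y>\theta2^{-k}\}-\ind\{y\le-\theta2^{-k}\}\right).
\]
These functions satisfy
\begin{equation}\label{eq-round}
|q_\theta(y)|\le1,\qquad\int_1^2q_\theta^2(y)\,d\theta\le2y^2,\qquad\left|y-\int_1^2q_\theta(y)\,d\theta\right|\le2^{-K}\le\frac dn.
\end{equation}
Indeed, only the terms with $2^{-k}\le|y|/\theta$ can be nonzero, so $|q_\theta(y)|\le\min\{1,2|y|/\theta\}$, which gives the first two bounds. For the third, substitute $u=\theta2^{-k}$ in the $k$-th term:
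\[
\int_1^2q_\theta(y)\,d\theta=\int_{2^{-K}}^1\left(\ind\{y>u\}-\ind\{y\le-u\}\right)du=\operatorname{sign}(y)\max\left\{|y|-2^{-K},0\right\}.
\]

For $f\in\FF$ set $g_{\theta,f}=\lambda\,q_\theta\circ f$, so that $|g_{\theta,f}|\le1/10$. For fixed $\theta$, the values of $g_{\theta,f}$ at $2n$ given points are determined by the traces on these points of the $2K$ sets $\{f>\pm\theta2^{-k}\}$, $1\le k\le K$. By Sauer's lemma each of these traces has at most $(2en/d)^d$ possible values as $f$ varies. Hence Lemma~\ref{lem-sym} applies to $\{g_{\theta,f},\ f\in\FF\}$ with $N=(2en/d)^{2Kd}$.

By~\eqref{eq-round}, every $f\in\FF$ satisfies
\[
\lambda\nu(f)-8\lambda^2nPf^2\le2\lambda d+\int_1^2\left[\nu(g_{\theta,f})-4nPg_{\theta,f}^2\right]d\theta.
\]
Jensen's inequality in $\theta$, Fubini's theorem ($\FF$ is countable) and Lemma~\ref{lem-sym} then give
\begin{align*}
\E\left[\sup_{f\in\FF}\exp\left(\lambda\nu(f)-8\lambda^2nPf^2\right)\right]
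&\le e^{2\lambda d}\int_1^2\E\left[\sup_{f\in\FF}\exp\left(\nu(g_{\theta,f})-4nPg_{\theta,f}^2\right)\right]d\theta\\
&\le\exp\left[2\lambda d+2Kd\log(2en/d)\right].
\end{align*}
Finally, with $L=\log_+(n/d)\ge1$, we have $K\le2.45L$, $\log(2en/d)\le2.7L$ and $2\lambda\le0.2$, so the last exponent is at most $14dL^2$.\qed

\end{document}
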